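# An energy inequality for the Fantappiè transform

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

For a set $E\subset\mathbb C^n$ containing the origin, write
$$E^\circ=\{w\in\mathbb C^n:\ \langle z,w\rangle\neq1\ \text{ for all } z\in E\},$$
where $\langle z,w\rangle=\sum z_j\bar w_j$. For $w\in E^\circ$ the function $k_w(z)=(1-\langle z,w\rangle)^{-1}$ is holomorphic near $E$. An analytic functional $\Lambda$ on $E$ therefore has a Fantappiè transform,
$$(\mathcal F\Lambda)(w)=\overline{\Lambda(k_w)}.$$

The duality theorem of Martineau and Aizenberg [Ma, Ai] says that *if $E$ is convex, and either open or compact, then $\mathcal F$ maps the dual of $O(E)$ homeomorphically onto $O(E^\circ)$.* Accounts of it, and of its extension to $\mathbb C$-convex sets, are in [APS, H2]. Versions for Bergman spaces are in [Ch].

McCarthy and Putinar [MP, Section 4] showed that the pairing behind this theorem is the inner product of the Drury space, the Hilbert space with reproducing kernel $k_w$. They exhaust the domain by smooth convex domains and diagonalize a restriction operator for each one. To identify the resulting spaces, they apply the Cauchy–Fantappiè–Leray formula, and then use an Euler operator and a Bergman kernel to lower the exponent in that formula from $n$ to $1$. The other proofs known to us also rest on a substantial tool of several complex variables. They use an integral formula of the same kind, or Oka–Cartan theory, or the Ehrenpreis–Martineau theorem, which is usually obtained from $\bar\partial$-estimates [H1, Section 4.5]. For the ball, power series suffice [Ju].

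This note gives a proof that uses none of these tools. We show that the Drury inner product of two *polynomials* satisfies
$$|\langle p,q\rangle_{\mathcal H}|\le C\,\sup_{rU}|p|\ \sup_{U^\circ}|q|$$
whenever $U$ is a bounded convex domain containing $0$ and $r>1$. The main step is an integration by parts, which shows that a certain positive integral decreases with time. It needs no smoothness of $U$ and reads the same in every dimension. Polynomials are dense in $O(E)$ and $O(E^\circ)$, by Runge's theorem in one variable, and the duality follows.

Several ideas are borrowed. Lemma 2.1 is Pólya's contour estimate [Po]. Lemma 3.1 is classical, and its method goes back to Borel [Bo]; for several variables see [Al]. The decreasing integral is modelled on the energy proof of finite propagation speed for symmetric hyperbolic systems [Fr]. Its counterpart in operator theory is the fact that the Weyl calculus is supported in the closed convex hull of the joint numerical range [An]. That calculus is combined with the Fantappiè transform in [BCP], where the duality theorem is taken as known. We have not seen an energy estimate used to prove it.

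Section 2 contains the inequality and Section 3 the duality theorem. The short Section 4 is independent of these. It replaces the dilation argument in another result of [MP] by an explicit example.

## 1. Notation and conventions

The open unit ball of $\mathbb C^n$ is $\mathbb B$, and $\|f\|_K=\sup_K|f|$. The Taylor coefficients of $f$ at $0$ are written $f_\alpha$. The Drury space $\mathcal H$ has the inner product
$$\langle f,g\rangle_{\mathcal H}=\sum_\alpha\frac{\alpha!}{|\alpha|!}\,f_\alpha\overline{g_\alpha}. \tag{1.1}$$
Gradients are taken in $\mathbb R^{2n}$, and $z\cdot w=\operatorname{Re}\langle z,w\rangle$ is the real scalar product. "Star-shaped" means star-shaped about $0$.

If $E$ is compact, then $E^\circ$ is open. If $E$ is an open neighborhood of $0$, then $E^\circ$ is compact. Indeed it is bounded; and if $\langle z,w\rangle=1$ with $z\in E$, then $z/\langle z,w'\rangle\in E$ for all $w'$ near $w$, so its complement is open. If $E$ is star-shaped, so is $E^\circ$, because $\langle z,tw\rangle=\langle tz,w\rangle$ for real $t$.

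For $X$ open, $O(X)$ is the Fréchet space of holomorphic functions on $X$. For $Y$ compact and star-shaped, $O(Y)$ is the space of holomorphic germs on $Y$. It is the inductive limit of the spaces $O(Y_\varepsilon)$, where $Y_\varepsilon=Y+\varepsilon\mathbb B$ is again star-shaped.

Dual spaces carry the strong topology. We quote one general fact about them: an inductive limit of a sequence of Banach spaces with compact injective linking maps is reflexive, and its dual is a Fréchet space [Ko]. By Montel's theorem this applies to $O(Y)=\varinjlim H^\infty(Y_{1/j})$. It will serve only to show that certain bijections are homeomorphisms.

Finally we check that $\mathcal F\Lambda$ is holomorphic. Let $X$ be open and $Y$ compact, both star-shaped, with $\langle z,w\rangle\ne1$ on $X\times Y$. For any open $V$, the Hahn–Banach theorem represents $\Lambda\in O(V)'$ as $h\mapsto\int h\,d\bar\mu$, with $\mu$ compactly supported in $V$. Then
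$$(\mathcal F\Lambda)(w)=\int\frac{d\mu(z)}{1-\langle w,z\rangle},$$
and the integral is holomorphic on the open set $(\operatorname{supp}\mu)^\circ\supset V^\circ$. Expanding the kernel gives
$$(\mathcal F\Lambda)_\alpha=\frac{|\alpha|!}{\alpha!}\,\overline{\Lambda(z^\alpha)}. \tag{1.2}$$
Taking $V=X$ defines $\mathcal F:O(X)'\to O(Y)$; by (1.2), the germ does not depend on $\mu$. Taking $V=K^\circ\supset Y$, for closed balls $K\subset X$, shows that $\mathcal F$ also maps $O(Y)'$ into $O(X)$. Both maps are conjugate-linear.

## 2. The Borel transform and the energy integral

Fix an open convex set $U$ with $a\mathbb B\subset U\subset b\mathbb B$, where $0<a\le b<\infty$. Its gauge and its support function are
$$m(z)=\inf\{t>0: z\in tU\},\qquad H(w)=\sup_{z\in U}z\cdot w .$$
Let $p$ and $q$ be polynomials, and let
$$Q(w)=\sum_\alpha \frac{q_\alpha}{|\alpha|!}\,w^\alpha$$
be the Borel transform of $q$.

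**Lemma 2.1.** *For all $w\in\mathbb C^n$ we have $|Q(w)|\le (b/a)\,\|q\|_{U^\circ}\,e^{H(w)}$.*

*Proof.* We may assume $w\ne0$. Let $\gamma$ be the boundary of the open convex plane set $\{\langle w,z\rangle:z\in U\}$. This set lies between the discs about $0$ of radii $a|w|$ and $b|w|$. So $|\lambda|\ge a|w|$ on $\gamma$, and the convex curve $\gamma$ has length at most $2\pi b|w|$. Taking the residue at $0$ gives
$$Q(w)=\frac1{2\pi i}\int_\gamma e^\lambda\, q(w/\lambda)\,\frac{d\lambda}{\lambda}.$$
For $\lambda\in\gamma$ we have $w/\lambda\in U^\circ$ and $\operatorname{Re}\lambda\le H(w)$, and the bound follows. $\square$

The functions $m$ and $H$ are sublinear, hence Lipschitz and differentiable almost everywhere. A sublinear function $\sigma$ satisfies $\sigma(x+\varepsilon v)\le\sigma(x)+\varepsilon\sigma(v)$ for $\varepsilon>0$, so $\nabla\sigma(x)\cdot v\le\sigma(v)$ wherever the gradient exists. Applying this first to $H$ and then to $m$, we get
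$$\nabla H(w)\cdot\nabla m(z)\ \le\ H(\nabla m(z))\ =\ \sup_{v\in U}\nabla m(z)\cdot v\ \le\ \sup_{v\in U}m(v)\ \le\ 1. \tag{2.2}$$

Now put
$$D=\sum_{j=1}^n\frac{\partial^2}{\partial z_j\,\partial\bar w_j},\qquad u_t(z,w)=e^{tD}\big[\,p(z)\overline{Q(w)}\,\big].$$
The exponential series terminates, so $u_t$ is a polynomial in $t$, $z$ and $\bar w$. At time $1$ it contains the Drury inner product:
$$u_1(0,0)=\sum_\alpha\frac1{\alpha!}\,\partial^\alpha p(0)\,\overline{\partial^\alpha Q(0)}=\langle p,q\rangle_{\mathcal H}. \tag{2.3}$$
The derivatives $\partial/\partial z_j$ and $\partial/\partial\bar w_j$ annihilate $\bar u_t$, so $D|u_t|^2=\bar u_t\,Du_t=\bar u_t\,\partial_tu_t$. Adding the complex conjugate, we find
$$\partial_t|u_t|^2=(D+\bar D)|u_t|^2=\tfrac12\,\nabla_z\cdot\nabla_w\,|u_t|^2. \tag{2.4}$$

Given $r>1$, choose $s$ with $1<s<r$. For $0\le t\le1$ define
$$\varphi_t(z)=\max\{r-st-m(z),\,0\},\qquad \psi(w)=e^{-2sH(w)},$$
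$$I(t)=\iint|u_t(z,w)|^2\,\varphi_t(z)\,\psi(w)\,dV(z)\,dV(w),$$
where $dV$ is Lebesgue measure on $\mathbb C^n$.

Both weights are Lipschitz. The first has compact support. The second decays exponentially, together with its gradient, since $H(w)\ge a|w|$. The level sets of $m$ have measure zero. We may therefore differentiate under the integral sign, insert (2.4), and integrate by parts once in $z$ and once in $w$:
$$
\begin{aligned}
I'(t)&=\iint|u_t|^2\,\big(\psi\,\partial_t\varphi_t+\tfrac12\nabla\varphi_t\cdot\nabla\psi\big)\,dV\,dV\\
&=s\iint_{m(z)<r-st}|u_t|^2\,\psi\,\big(\nabla m(z)\cdot\nabla H(w)-1\big)\,dV\,dV .
\end{aligned}
$$
By (2.2) this is at most $0$. Hence $I(1)\le I(0)$.

Since $r>s$, the weight $\varphi_1\psi$ has a positive lower bound on some ball about $(0,0)$. So (2.3) and the mean value property of $u_1$ give
$$|\langle p,q\rangle_{\mathcal H}|^2\le C_1I(1),$$
with $C_1$ independent of $p$ and $q$. On the other side, $\varphi_0\le r$ and $\varphi_0$ vanishes outside $rU$. Lemma 2.1 then gives
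$$I(0)\le r\operatorname{vol}(rU)\,\|p\|_{rU}^2\ \frac{b^2}{a^2}\,\|q\|^2_{U^\circ}\int e^{-2(s-1)a|w|}\,dV(w),$$
and the last integral is finite because $s>1$. We have established the following inequality.

**Proposition 2.5.** *Let $U$ be a bounded open convex set containing $0$, and let $r>1$. There is a constant $C$ such that, for all polynomials $p$ and $q$,*
$$|\langle p,q\rangle_{\mathcal H}|\le C\,\|p\|_{rU}\,\|q\|_{U^\circ}.$$

**Remark.** The weights come from operator theory. Let $T_j=\partial/\partial\bar w_j$ act on the polynomials in $\bar w$, normed by $L^2(\psi\,dV)$. If $g$ has norm $1$, integration by parts shows that the vector $(\langle T_jg,g\rangle)_j$ is the mean of $s\nabla H$ against $|g|^2\psi\,dV$. So the joint numerical range of $T$ lies in $s\overline U$. This limits the speed of propagation for the system $\partial_tu=\sum T_j\,\partial u/\partial z_j$, and the support of $\varphi_t$ shrinks at that speed.

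## 3. The dual of $O(E)$

**Lemma 3.1.** *The polynomials are dense in $O(X)$ whenever $X$ is star-shaped and either open or compact.*

*Proof.* The compact case follows from the open case applied to the sets $X+\varepsilon\mathbb B$. So let $X$ be open, $f\in O(X)$, and $K\subset X$ compact. The set $\{\lambda\in\mathbb C:\lambda K\subset X\}$ is open and contains $[0,1]$. It therefore contains the closure of an open rectangle $R\supset[0,1]$. For $z\in K$, Cauchy's formula reads
$$f(z)=\frac1{2\pi i}\int_{\partial R}f(\lambda z)\,\frac1{1-1/\lambda}\,\frac{d\lambda}\lambda .$$
The compact set $\{1/\lambda:\lambda\notin R\}\cup\{0\}$ omits $1$ and has connected complement. By Runge's theorem, $(1-1/\lambda)^{-1}$ is thus a uniform limit on $\partial R$ of polynomials in $1/\lambda$. Substituting these in the integral, we approximate $f$ uniformly on $K$. The approximants are polynomials, because
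$$\frac1{2\pi i}\int_{\partial R}f(\lambda z)\,\frac{d\lambda}{\lambda^{j+1}}=\sum_{|\alpha|=j}f_\alpha z^\alpha .\qquad\square$$

Let $E$ be a convex set containing $0$, either open or compact. One of the sets $E$, $E^\circ$ is open; call it $X$. The other is compact; call it $Y$. Both are star-shaped.

For each $\varepsilon>0$ there are compact sets $K\subset X$ and $L\subset Y_\varepsilon$, and a constant $C$, such that
$$|\langle p,q\rangle_{\mathcal H}|\le C\,\|p\|_K\,\|q\|_L\qquad\text{for all polynomials }p,q. \tag{3.2}$$
This is Proposition 2.5 with a suitable $U$.

* If $E=Y$, take $U=Y_{\varepsilon/2}$, $K=U^\circ$ and $L=r\overline U$, with $r$ close to $1$, and exchange $p$ and $q$.
* If $E=X$, the sets $U_j=(1-1/j)(E\cap j\mathbb B)$, $j\ge2$, are relatively compact in $E$ and increase to $E$. The compact sets $U_j^\circ$ decrease to $Y$, so one of them lies in $Y_\varepsilon$. Take $U=U_j$ for that $j$, $L=U^\circ$ and $K=r\overline U$, with $r$ close to $1$.

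By (3.2) and Lemma 3.1, the Drury inner product extends uniquely to a continuous sesquilinear form on $O(X)\times O(Y_\varepsilon)$. By uniqueness, these forms are compatible as $\varepsilon$ varies. They define a separately continuous form $(f,g)$ on $O(X)\times O(Y)$. We set $(g,f)=\overline{(f,g)}$.

For $g$ in either space, let $Jg=(\,\cdot\,,g)$, a continuous functional on the other space. By (1.1) and continuity,
$$(Jg)(z^\alpha)=\frac{\alpha!}{|\alpha|!}\,\overline{g_\alpha}.$$
Compare this with (1.2). The functions $\mathcal FJg$ and $g$ have the same Taylor series at $0$, so they are equal, as $X$ and $Y$ are connected. The functionals $J\mathcal F\Lambda$ and $\Lambda$ agree on polynomials, so they are equal by Lemma 3.1. Thus $\mathcal F$ is bijective, with inverse $J$.

It remains to compare topologies. The bijection $J:O(X)\to O(Y)'$ acts between Fréchet spaces, and its graph is closed because the form is separately continuous. So it is a homeomorphism. Since $O(Y)$ is reflexive, the adjoint of this map is $J:O(Y)\to O(X)'$, which is therefore a homeomorphism too. This completes the proof of the duality theorem.

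**Theorem 3.3 (Martineau–Aizenberg).** *Let $E\subset\mathbb C^n$ be an open or compact convex set containing $0$. The Drury inner product of polynomials extends uniquely to a separately continuous sesquilinear form on $O(E)\times O(E^\circ)$. The Fantappiè transforms*
$$\mathcal F:O(E)'\to O(E^\circ),\qquad \mathcal F:O(E^\circ)'\to O(E)$$
*are conjugate-linear homeomorphisms, and each has inverse $g\mapsto(\,\cdot\,,g)$.*

**Remark 1.** An open $E$ may be unbounded, and a compact $E$ may have empty interior. For a convex domain $G$, the choice $E=G$ gives the duality theorem of [MP, Section 4]. When $G$ is bounded, the choice $E=\overline G$ gives the version for germs described in the introduction of [MP].

**Remark 2.** In [MP] the pairing is expressed through Bergman spaces, and that formula also follows. Let $G_1\Subset G$ be convex domains containing $0$, and put $\Omega=(\overline{G_1})^\circ$. We have $tG_1^\circ\subset\Omega$ for $0<t<1$, so $\Omega$ is the interior of $G_1^\circ$. For $g$ in the Bergman space $A^2(\Omega)$, write
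$$\mathcal Fg(z)=\int_\Omega\frac{g(w)\,dV(w)}{1-\langle z,w\rangle}=\langle g,k_z\rangle_{A^2(\Omega)},\qquad z\in G_1 .$$
The dilates $g(t\,\cdot)$ are holomorphic near $\overline\Omega$ and tend to $g$ in norm as $t\uparrow1$. By Lemma 3.1 the polynomials are dense in $A^2(\Omega)$, and by (1.2) $\mathcal F$ is injective there. The space $H^1(G_1)$ of [MP] is $\mathcal FA^2(\Omega)$, normed so that $\mathcal F$ is unitary.

Let $h\in O(G)$. The forms belonging to $E=G$ and to $E=\overline{G_1}$ agree on $O(\Omega)\times O(G)$, since they agree on polynomials. The functional $f\mapsto(f,h)$ is continuous on $A^2(\Omega)$, so it equals $\langle f,g\rangle_{A^2(\Omega)}$ for some $g$. Taking $f=k_z$ and using Theorem 3.3 gives $h=\mathcal Fg$ on $G_1$. Hence $h\in H^1(G_1)$, and
$$(f,h)=\langle\mathcal Ff,h\rangle_{H^1(G_1)}\qquad\text{for all } f\in A^2(\Omega).$$
In particular, the right-hand side does not depend on $G_1$.

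## 4. An example on Herglotz transforms

Let $S^+$ be the set of $f\in O(\mathbb B)$ for which the kernel $\big(f(z)+\overline{f(w)}\big)k_w(z)$ is positive semidefinite. Let $M^+$ be the set of functions
$$f(z)=\int_{\partial\mathbb B}\frac{1+\langle z,u\rangle}{1-\langle z,u\rangle}\,d\mu(u)+it,\qquad\mu\ge0,\quad t\in\mathbb R .$$
In [MP, Section 7] these classes are separated by means of a realization formula, the Riesz extension theorem and Popescu's dilation theorem; see [Ju] for a refinement. One Taylor coefficient is enough. The monomial we use is the one in Drury's example, recalled in [MP, Section 6].

Suppose that $\theta(0)=0$ and that multiplication by $\theta$ is a contraction on $\mathcal H$. Then the kernel $\big(1-\theta(z)\overline{\theta(w)}\big)k_w(z)$ is positive semidefinite. It follows that $f=(1+\theta)/(1-\theta)$ lies in $S^+$, because
$$f(z)+\overline{f(w)}=2\,\frac{1-\theta(z)\overline{\theta(w)}}{(1-\theta(z))(1-\overline{\theta(w)})}.$$

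Multiplication by a monomial preserves the orthogonality of the monomials, and (1.1) gives
$$\frac{\|z_1z^\alpha\|_{\mathcal H}^2}{\|z^\alpha\|_{\mathcal H}^2}=\frac{\alpha_1+1}{|\alpha|+1}\le1,\qquad
\frac{\|z_1z_2z^\alpha\|_{\mathcal H}^2}{\|z^\alpha\|_{\mathcal H}^2}=\frac{(\alpha_1+1)(\alpha_2+1)}{(|\alpha|+1)(|\alpha|+2)}\le\frac{|\alpha|+2}{4(|\alpha|+1)}\le\frac12 .$$
By the first inequality and unitary invariance, we may take $\theta=\langle z,u\rangle$ with $|u|=1$. Integrating in $u$ yields $M^+\subset S^+$, as in [MP].

By the second inequality we may take $\theta=\sqrt2\,z_1z_2$. The resulting $f$ has $f(0)=1$, and its coefficient of $z_1z_2$ is $2\sqrt2$. If $f$ were in $M^+$, then $\mu$ would be a probability measure. The same coefficient would then be $4\int\bar u_1\bar u_2\,d\mu$, which has modulus at most $2$. So we obtain:

**Proposition 4.1.** *For $n\ge2$ we have $M^+\subsetneq S^+$, and $(1+\sqrt2\,z_1z_2)/(1-\sqrt2\,z_1z_2)$ lies in $S^+\setminus M^+$.*
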